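\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{LSS}{The Liggett--Schonmann--Stacey Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{defn}{Definition}

\def\ZZ{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Pr{\mathbb{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The threshold for zero-temperature Glauber dynamics]{The threshold for zero-temperature Glauber dynamics of generic ferromagnets in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Glauber dynamics, bootstrap percolation, sharp threshold}

\begin{abstract}
In zero-temperature Glauber dynamics on $\ZZ^d$, spins are updated at random times so as to agree with the weighted majority of the other spins. Initially the spins are independent, and each is $+1$ with probability $p$. A well-known conjecture, made for nearest-neighbour couplings and $d \ge 2$, states that the plus phase takes over whenever $p > 1/2$.

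We prove that, in every dimension, any finite-range ferromagnet has an arbitrarily small perturbation, decaying as quickly as we please, whose dynamics fixates at $+1$ almost surely for every $p > 1/2$. We also prove that for a generic ferromagnet, in the sense of Baire, the dynamics converges in probability to the all-plus state for every $p > 1/2$. The proofs use a comparison with modified bootstrap percolation in a higher dimension. The conjecture for the unperturbed nearest-neighbour model remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of the interest in bootstrap percolation comes from its relationship with the Glauber dynamics of the Ising model. The bootstrap process is the easier of the two, since each site changes state at most once. Following work of Aizenman and Lebowitz~\cite{AL}, Schonmann~\cite{Sch} and others, its sharp threshold was found in every dimension by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}. The corresponding question for Glauber dynamics asks how large an initial majority is needed to impose consensus. In this paper we shall show that, for a generic ferromagnet in any dimension, every majority is large enough.

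A \emph{ferromagnet} is a function $J \colon \ZZ^d \to [0,\infty)$ with $J(0) = 0$, $J(-y) = J(y)$ and $\|J\|_1 := \sum_y J(y) < \infty$. It has \emph{range at most $\rho$} if $J(y) = 0$ whenever $\|y\|_\infty > \rho$. Given a configuration $\sigma \in \{-1,+1\}^{\ZZ^d}$, the \emph{field} at a site $x$ is
$$h_J(\sigma,x) \; := \; \sum_{y \in \ZZ^d} J(y)\, \sigma(x+y).$$
The zero-temperature Glauber dynamics is defined as follows. Each site has an independent Poisson clock of rate one. When the clock at $x$ rings, the spin at $x$ is replaced by the sign of the field at $x$. If the field is zero (a \emph{tie}), then a fair coin is tossed. We write $\Pr_p$ for the law under which the initial spins are independent of each other and of the clocks, and each is $+1$ with probability $p$. The process \emph{fixates at $+1$} if every spin is eventually constant and equal to $+1$, and the critical density is
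$$p_c(J) \; := \; \inf\big\{ p \,:\, \Pr_p(\textup{the process fixates at } {+1}) = 1 \big\}.$$
We write $p_c(\ZZ^d)$ when $J$ is the indicator function of the $2d$ nearest neighbours of the origin. By symmetry $p_c(\ZZ^d) \ge 1/2$, and it is a folklore conjecture (see~\cite{Mor}) that equality holds for every $d \ge 2$.

It follows from a theorem of Arratia~\cite{Arr} that $p_c(\ZZ) = 1$. Fontes, Schonmann and Sidoravicius~\cite{FSS} proved that $p_c(\ZZ^d) < 1$ for every $d \ge 2$, and Morris~\cite{Mor} showed that $p_c(\ZZ^d) \to 1/2$ as $d \to \infty$; both proofs use ideas from bootstrap percolation. Damron, Petrov and Sivakoff~\cite{DPS} studied the model in which the coin is biased, and Gheissari and Sly~\cite{GS} recently extended the result of~\cite{FSS} to all subcritical temperatures in two dimensions. In a fixed dimension, the results for the symmetric dynamics require $p$ to be bounded away from $1/2$. We know of no earlier example of a translation-invariant ferromagnet on $\ZZ^d$, with exponentially decaying couplings, whose critical density has been shown to be $1/2$.

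Our first theorem provides such examples in every dimension, arbitrarily close to any given finite-range model. When the range is infinite, it is not obvious that the update rule determines the process. We therefore say that the dynamics is \emph{well posed} at $p$ if, $\Pr_p$-almost surely, exactly one evolution is consistent with the rule, and no tie occurs in it. (See Section~\ref{tools} for details.)

\begin{thm}\label{fix}
Let $d \ge 1$, let $J_0$ be a finite-range ferromagnet on $\ZZ^d$, and let $\phi \colon \ZZ^d \to (0,\infty)$. There exists a ferromagnet $J$, with $J_0 \le J \le J_0 + \phi$, such that
$$p_c(J) \; = \; \frac{1}{2}.$$
More precisely, for every $p > 1/2$ the dynamics is well posed and almost surely fixates at $+1$, and for every $p < 1/2$ it is well posed and almost surely fixates at $-1$.
\end{thm}

The perturbation $J(y) - J_0(y)$ will be a non-increasing function of $\|y\|_\infty$ for $y \ne 0$, so it has all the symmetries of the lattice. In the nearest-neighbour case the resulting dynamics is easy to describe. There is a fixed sequence $R_0 < R_1 < \cdots$, and a site follows the majority of its $2d$ neighbours whenever there is one. Otherwise it consults the boxes of radius $R_0, R_1, \ldots$ around it in turn, and follows the first which has a majority.

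Our second theorem says that the threshold $1/2$ is typical. Given a weight $w \colon \ZZ^d \to [1,\infty)$, let $\F_w$ be the set of ferromagnets with
$$\|J\|_w \; := \; \sum_y w(y) |J(y)| \; < \; \infty.$$
This is a complete metric space. For example, $w \equiv 1$ gives all ferromagnets, and $w(y) = e^{\|y\|_\infty}$ gives a space of exponentially decaying ones. Generic properties in such spaces are a classical topic in equilibrium statistical mechanics, see~\cite{Isr}.

\begin{thm}\label{generic}
Let $d \ge 1$ and $w \colon \ZZ^d \to [1,\infty)$. There is a dense $G_\delta$ set $\G \subset \F_w$ such that, for every $J \in \G$ and every $p > 1/2$, the dynamics $(\sigma_t)$ is well posed and
$$\Pr_p\big( \sigma_t(0) = +1 \big) \; \to \; 1$$
as $t \to \infty$.
\end{thm}

\begin{rmk}
These theorems do not settle the conjecture that $p_c(\ZZ^d) = 1/2$. Our ferromagnets have infinite range, and the proof needs their couplings to be nearly constant over a sequence of very long intervals of scales. In particular, it does not apply to $J(y) = e^{-\|y\|_\infty}$. Moreover, at zero temperature a small perturbation can have a large effect: Theorem~\ref{fix} holds for $d = 1$, although $p_c(\ZZ) = 1$.
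\end{rmk}

Section~\ref{tools} contains the construction of the process and some standard tools, and Section~\ref{sketch} an outline of the argument. In Section~\ref{boot} we use bootstrap percolation to study the dynamics in which plus wins every tie, and in Section~\ref{ties} we show that a weak long-range coupling imitates this rule. The two theorems are deduced in Sections~\ref{T1} and~\ref{T2}, and we end in Section~\ref{Qsec} with some questions.

\section{Tools and definitions}\label{tools}

Fix $d \ge 1$, and write $B(r) = \{x \in \ZZ^d : \|x\|_\infty \le r\}$ and $[m] = \{1,\ldots,m\}$. A \emph{ring} is a pair $(x,t)$ such that the clock at $x$ rings at time $t$. We always work on the almost sure event that each clock rings finitely often in bounded time, and no two clocks ring together. By a \emph{process} we mean a family $(\sigma_t)_{t \ge 0}$ of configurations such that each function $t \mapsto \sigma_t(x)$ is right-continuous, and changes only when the clock at $x$ rings.

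\begin{defn}
A \emph{$J$-trajectory} is a process, with the given initial configuration $\sigma_0$, such that $\sigma_t(x)\, h_J(\sigma_{t-},x) \ge 0$ at every ring $(x,t)$.
\end{defn}

Thus a trajectory may break ties in any way it likes. Given a finite set $\Lambda \subset \ZZ^d$, define a process $\xi^\Lambda$ as follows. The spins outside $\Lambda$ are fixed at $+1$. Those in $\Lambda$ start from $\sigma_0$, and at a ring $(x,t)$ with $x \in \Lambda$ we set
\begin{equation}\label{upper}
\xi^\Lambda_t(x) = +1 \quad \Leftrightarrow \quad h_J(\xi^\Lambda_{t-},x) \ge 0.
\end{equation}
By induction over the rings, $\xi^\Lambda$ is increasing in $\sigma_0$, is decreasing in $\Lambda$, and lies above every $J$-trajectory. Let $\xi$ be its limit as $\Lambda \uparrow \ZZ^d$. By dominated convergence, the fields in~\eqref{upper} decrease to the field of $\xi$, and so $\xi$ satisfies~\eqref{upper} at every ring. We call $\xi$ the \emph{upper $J$-trajectory}; it breaks every tie in favour of $+1$.

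By symmetry there is also a trajectory which breaks every tie in favour of $-1$. Hence, if there is only one trajectory, then no tie occurs in it. So the dynamics is well posed at $p$ exactly when the $J$-trajectory is $\Pr_p$-almost surely unique.

The following lemma says that an initial bias is never lost. It rests on an inequality of Moore and Shannon~\cite{MS}. The argument was used for majority dynamics by Mossel, Neeman and Tamuz~\cite{MNT}, see also~\cite[Section~3]{ABB}. What matters for us is that the bound depends neither on $J$ nor on the size of the blocks.

\begin{lemma}\label{bias}
Let $J$ be a ferromagnet, let $q \ge 1/2$, and partition $\ZZ^d$ into blocks. Suppose that $\sigma_0$ is constant on each block, and that the blocks are $+1$ with probability $q$, independently of each other and of the clocks. Then the upper $J$-trajectory satisfies
$$\Pr\big( \xi_t(x) = +1 \big) \; \ge \; q$$
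for every $x \in \ZZ^d$ and $t \ge 0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite set containing $x$. Let $\eta$ be the process on $\Lambda$ which starts from $\sigma_0$, computes fields using only the sites of $\Lambda$, and leaves a spin unchanged at a tie. By induction over the rings, $\eta \le \xi^\Lambda$ on $\Lambda$.

Condition on the clocks. Each update of $\eta$ is an increasing map which commutes with reversing all spins. Thus $\eta_t(x)$ is an increasing, odd function of finitely many block spins. Let $\mu(q)$ be the probability that it equals $+1$, so $\mu(1/2) = 1/2$. Russo's formula and the Poincar\'e inequality for product measures give
$$q(1-q)\mu'(q) \; \ge \; \mu(q)\big( 1 - \mu(q) \big).$$
Hence $\log \frac{\mu}{1-\mu} - \log \frac{q}{1-q}$ is non-decreasing on $(0,1)$, and so $\mu(q) \ge q$ for $q \ge 1/2$. Now average over the clocks, and let $\Lambda \uparrow \ZZ^d$.
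\end{proof}

We next recall the usual bound on the speed at which information travels. An \emph{$(r,n,T)$-chain from $x$} is a sequence of rings $(x_1,t_1), \ldots, (x_n,t_n)$ with $x_1 = x$, with $T \ge t_1 > \cdots > t_n$, and with $\|x_{i+1} - x_i\|_\infty \le r$ for each $i$. The expected number of such chains is at most $\big( (2r+1)^d T \big)^n / n!$, and so
\begin{equation}\label{chain}
\Pr\big( \textup{there is an $(r,n,T)$-chain from $x$} \big) \; \le \; e^{-n}
\end{equation}
whenever $n \ge e^2 (2r+1)^d T$.

\begin{obs}\label{agree}
Let $\sigma$ and $\sigma'$ be processes which agree on $x + B(nr)$ at time $0$. Suppose that the following holds for every ring $(y,t)$ with $y \in x + B(nr)$ and $t \le T$:
$$\sigma_{t-} = \sigma'_{t-} \textup{ on } y + B(r) \quad \Rightarrow \quad \sigma_t(y) = \sigma'_t(y).$$
If there is no $(r,n,T)$-chain from $x$, then $\sigma_t(x) = \sigma'_t(x)$ for every $t \le T$.
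\end{obs}

\begin{proof}
Suppose that the processes differ at $x_1 = x$ at some time $t \le T$. The clock at $x_1$ must have rung by then; let $t_1 \le t$ be the last time it did so. By assumption, the processes differ just before $t_1$ at some site $x_2 \in x_1 + B(r)$. Let $t_2$ be the last time before $t_1$ at which the clock at $x_2$ rang, and continue in this way. Since $x_i \in x + B(nr)$ for every $i \le n$, we obtain an $(r,n,T)$-chain.
\end{proof}

Finally, we shall use Harris's inequality~\cite{Har}, which states that increasing events are positively correlated under a product measure, and the following case of the main theorem of~\cite{LSS}.

\begin{LSS}
For every $q < 1$ there exists $\beta = \beta(d,q) > 0$ with the following property. Let $(X_v)_{v \in \ZZ^d}$ be $\{0,1\}$-valued random variables such that, for each $v$, we have $\Pr(X_v = 0) \le \beta$, and $X_v$ is independent of the family $(X_u : \|u - v\|_\infty \ge 3)$. Then $(X_v)$ stochastically dominates the product measure of density $q$.
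\end{LSS}

\section{Sketch of the proof}\label{sketch}

Let $J_0$ have finite range, and consider first the upper $J_0$-trajectory $\xi$. Since plus wins every tie, certain finite sets of plus spins can never be destroyed. They appear with positive density at time $0$, and they spread as in bootstrap percolation. It follows that $\xi$ converges to the all-plus state faster than any power of $t$ (Proposition~\ref{conv}).

Of course $\xi$ does not treat the two signs equally, and our task is to produce the same behaviour with a symmetric rule. To do so, we add to $J_0$ a very weak coupling which is constant on a large box $B(R)$. This has no effect except at a tie, which it settles by a vote in the box. By Lemma~\ref{bias}, the density of plus spins in $\xi$ is always at least $p > 1/2$, and up to time $T = R^{1/4}$ distant parts of the box are almost independent. So plus is very likely to win every vote, in which case the new dynamics coincides with $\xi$. At time $T$ we therefore see, with high probability, only plus spins in a box of radius $L = R^{d+2}$. This conclusion survives any sufficiently small further change in the couplings (Proposition~\ref{step}).

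Some very rare regions will have voted for minus, and we must stop them from taking over later. For Theorem~\ref{fix} we repeat the construction at a much larger scale. The box $B(L)$ is big enough to contain an indestructible set for the next stage, so each stage protects the origin until the next has finished. For Theorem~\ref{generic} we have no control over the couplings at the following scales. Instead we apply Lemma~\ref{bias} a second time, to blocks of radius $L$.

\section{Growing a droplet}\label{boot}

In this section we prove the following proposition. The link between one-sided tie-breaking and bootstrap percolation is well known in the nearest-neighbour case, see~\cite{DPS,FSS}.

\begin{prop}\label{conv}
For every $\rho \ge 1$ there exist $c > 0$ and $t_0$ such that the following holds. If $J$ has range at most $\rho$ and $p \ge 1/2$, then the upper $J$-trajectory satisfies
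$$\Pr_p\big( \xi_t(0) = -1 \big) \; \le \; \exp(-t^c)$$
for every $t \ge t_0$.
\end{prop}

List the non-zero elements of $B(\rho)$ as $\pm y_1, \ldots, \pm y_m$. Since $J$ is symmetric,
$$h_J(\sigma,x) \; = \; \sum_{j=1}^m J(y_j) \big( \sigma(x+y_j) + \sigma(x-y_j) \big).$$
Consequently,
\begin{equation}\label{pairs}
h_J(\sigma,x) \ge 0 \quad \textup{if, for every $j \in [m]$, one of $x \pm y_j$ has spin $+1$.}
\end{equation}
Define
$$Z \; = \; Z(\rho) \; := \; \Big\{ \sum_{j \in S} y_j \,:\, S \subset [m] \Big\},$$
and note that $0 \in Z \subset B(m\rho)$.

\begin{obs}\label{seed}
If $J$ has range at most $\rho$, and the upper $J$-trajectory is $+1$ on $x + Z$ at some time, then it is $+1$ on $x + Z$ at all later times.
\end{obs}

\begin{proof}
If $z \in Z$ and $j \in [m]$, then one of $z \pm y_j$ lies in $Z$, since we may either add $j$ to $S$ or remove it. Now use~\eqref{pairs}, and induction over the rings in $x + Z$.
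\end{proof}

We shall run the bootstrap process in $\ZZ^m$, with one dimension for each pair $\pm y_j$. Define $\pi \colon \ZZ^m \to \ZZ^d$ by $\pi(u) = \sum_j u_j y_j$, and let
$$A \; := \; \big\{ u \in \ZZ^m \,:\, \sigma_0 = +1 \textup{ on } \pi(u) + Z \big\}.$$
Given $I \subset [m]$, an \emph{$I$-box} is a product $Q = Q_1 \times \cdots \times Q_m$ of non-empty finite intervals, with $|Q_j| = 1$ for each $j \notin I$. Its \emph{sides} are the numbers $|Q_j|$ with $j \in I$, and it is an \emph{$I$-cube} if these are all equal.

\begin{defn}
Let $Q$ be an $I$-box. Start with the set $A \cap Q$ infected, and repeatedly infect any $u \in Q$ such that, for every $j \in I$, one of $u \pm e_j$ is an infected site of $Q$. We say that $Q$ is \emph{$I$-filled} if all of its sites are eventually infected.
\end{defn}

This is the modified bootstrap process in $|I|$ dimensions. The event that $Q$ is $I$-filled is increasing, and depends only on the initial spins in $\pi(Q) + Z$. An $\emptyset$-box is always $\emptyset$-filled, since the condition is then vacuous.

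The next lemma is proved by Schonmann's induction on the dimension~\cite{Sch}; see~\cite{BBMS} for much more general results when the initial set is independent. We give the details because $A$ is invariant under the kernel of $\pi$, and so is far from independent.

\begin{lemma}\label{filled}
There exist $a > 0$ and $s_0$, depending only on $d$ and $\rho$, such that the following holds for all $p \ge 1/2$, $I \subset [m]$ and integers $s \ge s_0$. Any $I$-box whose sides all lie in $[s,2s]$ is $I$-filled with probability at least $1 - \exp(-s^a)$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, allowing the constants to change at each step. The case $I = \emptyset$ is trivial. So let $I \ne \emptyset$, and suppose that the lemma holds for all smaller sets, with constants $a \le 1$ and $s_0$.

A \emph{face} of an $I$-box $C$ in direction $j \in I$ is an $(I \setminus \{j\})$-box $F$, adjacent to $C$ in direction $j$, such that $C \cup F$ is an $I$-box. Call the face \emph{open} if it is $(I \setminus \{j\})$-filled. Each site of $F$ has a neighbour in $C$ in direction $j$. Hence, if $C$ is $I$-filled and $F$ is open, then $C \cup F$ is $I$-filled.

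We first show that every $I$-cube of side $\ell \ge s_0$ is $I$-filled with probability bounded away from zero. Choose a subcube of side $s_0$; it is contained in $A$ with probability at least $2^{-|Z| s_0^m}$. A cube of side $k$ can be enlarged to one of side $k+1$ by adding at most $m$ faces, whose sides lie in $\{k,k+1\}$. By Harris's inequality and the induction hypothesis, our cube is therefore $I$-filled with probability at least
$$b \; := \; 2^{-|Z| s_0^m} \prod_{k \ge s_0} \big( 1 - e^{-k^a} \big)^m \; > \; 0.$$

Now let $s$ be large, let $Q$ be an $I$-box with sides in $[s,2s]$, and set $\ell = \lfloor \sqrt{s} \rfloor$. Fix $j \in I$, let $C_0$ be the $I$-cube of side $\ell$ in the lowest corner of $Q$, and consider those cubes
$$C_i \; := \; C_0 + 2m\rho \ell\, i\, e_j, \qquad i = 0,1,2,\ldots,$$
which are contained in $Q$. There are at least $\sqrt{s}/(4m\rho)$ and at most $s$ of them. The set $\pi(C_0) + Z$ has $\ell_\infty$-diameter at most $m\rho\ell$, and $y_j \ne 0$, so the sets $\pi(C_i) + Z$ are pairwise disjoint. Thus the events that the cubes $C_i$ are $I$-filled are independent.

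For each $i$, fix a way of enlarging $C_i$ to $Q$ one face at a time, passing first through cubes of side $\ell, \ell+1, \ldots, s$. This uses at most $2ms$ faces, each of which has all its sides in $[k,2k]$ for some $k \ge \ell$. If some $C_i$ is $I$-filled and all of these faces are open, then $Q$ is $I$-filled. So the probability that $Q$ is not $I$-filled is at most
$$(1-b)^{\sqrt{s}/(4m\rho)} \,+\, 2ms^2 e^{-\ell^a} \; \le \; \exp\big( -s^{a/3} \big)$$
if $s$ is large enough. This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conv}]
Let $s = \lfloor t^{1/(m+1)} \rfloor$ and $Q = \{0,\ldots,s-1\}^m$. Suppose that $Q$ is $[m]$-filled, and that every clock in $\pi(Q)$ rings in each of the intervals $\big( (i-1)s, is \big]$ with $1 \le i \le s^m$. By Lemma~\ref{filled}, this fails with probability at most $\exp(-s^a) + s^{2m} e^{-s}$, which is at most $\exp(-t^c)$ for a suitable $c > 0$ and all large $t$.

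By Observation~\ref{seed}, the sites of $\pi(A)$ have spin $+1$ at all times. List the sites of $Q \setminus A$ as $u_1, u_2, \ldots$, in an order in which they can be infected. We claim that $\pi(u_i)$ has spin $+1$ from time $is$ onwards. Indeed, by induction on $i$, for every $j \in [m]$ one of the sites $\pi(u_i \pm e_j) = \pi(u_i) \pm y_j$ has spin $+1$ from time $(i-1)s$ onwards. By~\eqref{pairs}, every later ring at $\pi(u_i)$ sets its spin to $+1$, and there is such a ring by time $is$. Since $0 \in \pi(Q)$ and $s^{m+1} \le t$, it follows that $\xi_t(0) = +1$.
\end{proof}

\section{Breaking ties from a distance}\label{ties}

Throughout this section, $J_0$ is a ferromagnet of range at most $\rho$, and $\xi$ and $\xi^\Lambda$ are the processes of Section~\ref{tools} for $J_0$. Given an integer $R \ge \rho$, let $K_R$ be the indicator function of $B(R) \setminus \{0\}$, and set
$$T \; := \; R^{1/4} \qquad \textup{and} \qquad L \; := \; R^{d+2}.$$
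Thus $h_{K_R}(\sigma,x)$ is the margin by which plus wins the vote in the box around $x$. We first show that, in the process $\xi$, this margin stays positive up to time $T$.

\begin{lemma}\label{vote}
Let $\delta > 0$ and $p \ge 1/2 + \delta$. If $R$ is sufficiently large in terms of $d$, $\rho$ and $\delta$, then
$$\Pr_p\big( h_{K_R}(\xi_t,0) \le 0 \textup{ for some } t \le T \big) \; \le \; \exp\big( -R^{1/3} \big).$$
\end{lemma}

\begin{proof}
Let $n = \lceil \sqrt{R} \rceil$ and $\ell = n\rho$, and write $\xi^{(y)}$ for $\xi^{y + B(\ell)}$. By~\eqref{chain} and Observation~\ref{agree}, applied with $r = \rho$, we have
\begin{equation}\label{local}
\xi^{(y)}_t(y) \; = \; \xi_t(y) \qquad \textup{for all $y \in B(R)$ and $t \le T$},
\end{equation}
except with probability at most $|B(R)| e^{-\sqrt{R}}$.

Let $s \in [0,T]$ be a multiple of $\delta/2$. Let $X_y$ be the indicator of the event that $\xi^{(y)}_s(y) = +1$ and the clock at $y$ does not ring during $(s,s+\delta/2]$. Since $\xi^{(y)} \ge \xi$, Lemma~\ref{bias} (with single sites as blocks) gives
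$$\Pr_p(X_y = 1) \; \ge \; p - \frac{\delta}{2} \; \ge \; \frac{1+\delta}{2}.$$
Moreover, $X_y$ depends only on the initial spins and clocks in $y + B(\ell)$.

Partition $B(R) \setminus \{0\}$ into residue classes modulo $(2\ell+1)\ZZ^d$. Each class has at least $\sqrt{R}/(2\rho)$ elements, and within a class the variables $X_y$ are independent. By Hoeffding's inequality, the probability that $X_y = 1$ for at most half of the sites in a given class is at most $\exp\big( -\delta^2 \sqrt{R}/(4\rho) \big)$. If this happens for no class, and~\eqref{local} holds, then $h_{K_R}(\xi_t,0) > 0$ for every $t \in [s,s+\delta/2]$. Summing over the classes and over $s$, the probability in the lemma is at most
$$|B(R)| e^{-\sqrt{R}} \,+\, \Big( \frac{2T}{\delta} + 1 \Big) (2\ell+1)^d \exp\Big( -\frac{\delta^2 \sqrt{R}}{4\rho} \Big) \; \le \; \exp\big( -R^{1/3} \big),$$
as required.
\end{proof}

We now define the perturbations of $J_0$ which we can handle. The field $h_{J_0}$ takes only finitely many values, so we may fix a number $\gamma(J_0) \in (0,1]$ which is at most the modulus of every non-zero value.

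\begin{defn}
Let $\U(J_0,R)$ be the set of ferromagnets $J$ such that $\|J - J_0\|_1 < \gamma(J_0)$, and $\|J - J_0 - \eps K_R\|_1 < \eps$ for some $\eps > 0$.
\end{defn}

This set is open with respect to $\|\cdot\|_1$, and contains $J_0 + \eps K_R$ for every sufficiently small $\eps > 0$.

\begin{obs}\label{sign}
Let $J \in \U(J_0,R)$, and suppose that $h_{K_R}(\sigma,x) > 0$. Then $h_J(\sigma,x) > 0$ if $h_{J_0}(\sigma,x) \ge 0$, and $h_J(\sigma,x) < 0$ otherwise.
\end{obs}

\begin{proof}
If $h_{J_0} \ne 0$, then $|h_J - h_{J_0}| < \gamma(J_0) \le |h_{J_0}|$, so the two fields have the same sign. If $h_{J_0} = 0$, then $h_J > \eps h_{K_R} - \eps \ge 0$, since $h_{K_R}$ is a positive integer.
\end{proof}

\begin{defn}
Let $z \in \ZZ^d$, and set $Q = z + B(L)$ and $\zeta = \xi^{z + B(3L)}$. We say that $Q$ is \emph{good} for $(J_0,R)$ if the following hold.
\begin{enumerate}
\item[$(a)$] There is no $(R,R^{d+1},T)$-chain from any site of $Q$.
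\item[$(b)$] $h_{K_R}(\zeta_t,y) > 0$ for every $y \in z + B(2L)$ and $t \le T$.
\item[$(c)$] $\zeta_T = +1$ on $Q$.
\end{enumerate}
\end{defn}

This event depends only on the initial spins in $z + B(3L)$, and on the clocks in that box up to time $T$. It does not involve $J$. Both theorems will follow from the next proposition.

\begin{prop}\label{step}
Let $J_0$ be a finite-range ferromagnet, and let $Q = z + B(L)$.
\begin{enumerate}
\item[$(i)$] For each $\delta > 0$, we have $\Pr_p(Q \textup{ is good}) \to 1$ as $R \to \infty$, uniformly in $p \ge 1/2 + \delta$.
\item[$(ii)$] If $Q$ is good and $J \in \U(J_0,R)$, then all $J$-trajectories coincide on $Q \times [0,T]$. On this set they lie above the upper $J_0$-trajectory, and at time $T$ they are $+1$ on $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
We bound the probability that $(a)$ fails using~\eqref{chain}, which applies since $R^{d+1} \ge e^2 (2R+1)^d T$ for large $R$. As $\zeta \ge \xi$, we may use Lemma~\ref{vote} for $(b)$ and Proposition~\ref{conv} for $(c)$. Hence $Q$ fails to be good with probability at most
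$$|B(2L)| \Big( \exp\big( -R^{d+1} \big) + \exp\big( -R^{1/3} \big) + \exp\big( -R^{c/4} \big) \Big).$$
This tends to zero, which proves $(i)$.

For $(ii)$, let $\sigma$ be a $J$-trajectory and let $x \in Q$. We apply Observation~\ref{agree} to $\sigma$ and $\zeta$, with $r = R$ and $n = R^{d+1}$. Note that $x + B(nr) \subset z + B(2L)$, and that the two processes agree on this set at time $0$. Let $(y,t)$ be a ring with $y \in z + B(2L)$ and $t \le T$, and suppose that $\sigma_{t-} = \zeta_{t-}$ on $y + B(R)$. Then $h_{J_0}(\sigma_{t-},y) = h_{J_0}(\zeta_{t-},y)$, and by $(b)$ we have
$$h_{K_R}(\sigma_{t-},y) \; = \; h_{K_R}(\zeta_{t-},y) \; > \; 0.$$
By Observation~\ref{sign}, it follows that $\sigma_t(y) = +1$ if and only if $h_{J_0}(\zeta_{t-},y) \ge 0$, that is, if and only if $\zeta_t(y) = +1$. So the hypothesis of Observation~\ref{agree} holds, and by $(a)$ we deduce that $\sigma = \zeta$ on $Q \times [0,T]$. The remaining statements follow from $\zeta \ge \xi$ and $(c)$.
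\end{proof}

\section{Proof of Theorem~\ref{fix}}\label{T1}

Starting from $J_0$, we define finite-range ferromagnets $J_1, J_2, \ldots$ inductively. Set $\eps_{-1} = 1$, and suppose that $J_k$ has been defined. By Proposition~\ref{step}$(i)$, we may choose an integer $R_k$, larger than the range of $J_k$, such that
\begin{equation}\label{BC}
\Pr_p\big( B(L_k) \textup{ is good for } (J_k,R_k) \big) \; \ge \; 1 - 2^{-k}
\end{equation}
for every $p \ge 1/2 + 2^{-k-1}$. Here $L_k = R_k^{d+2}$, and we also write $T_k = R_k^{1/4}$. Next, choose $\eps_k > 0$ so small that
$$\eps_k K_{R_k} \le 2^{-k-1} \phi \qquad \textup{and} \qquad \eps_k |B(R_k)| \le \frac{1}{4} \min\big\{ \gamma(J_k), \eps_{k-1} \big\},$$
and set $J_{k+1} = J_k + \eps_k K_{R_k}$. Note that $J_{k+1}$ has range $R_k$, so $R_k \to \infty$. Finally, let
$$J \; := \; J_0 + \sum_{k \ge 0} \eps_k K_{R_k}.$$
Then $J_0 \le J \le J_0 + \phi$. Moreover, since $\eps_i \le \eps_{i-1}/4$ for each $i$,
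$$\|J - J_{k+1}\|_1 \; \le \; \sum_{i > k} \frac{\eps_{i-1}}{4} \; \le \; \frac{\eps_k}{3} \qquad \textup{and} \qquad \|J - J_k\|_1 \; \le \; \frac{\gamma(J_k)}{4} + \frac{\eps_k}{3} \; < \; \gamma(J_k).$$
Hence $J$ is a ferromagnet, and \emph{both} $J$ and $J_{k+1}$ lie in $\U(J_k,R_k)$ for every $k$.

Fix $p > 1/2$. By~\eqref{BC} and the Borel--Cantelli lemma, almost surely $B(L_k)$ is good for $(J_k,R_k)$ for all large $k$. Assume that this is the case. By Proposition~\ref{step}$(ii)$, all $J$-trajectories coincide on $B(L_k) \times [0,T_k]$ for all large $k$, so there is exactly one, which we call $\sigma$. Thus the dynamics is well posed.

Let $x \in \ZZ^d$, let $k$ be large, and let $\xi'$ be the upper $J_{k+1}$-trajectory. Since $J_{k+1} \in \U(J_k,R_k)$, Proposition~\ref{step}$(ii)$ shows that $\xi'$ is $+1$ on $B(L_k)$ at time $T_k$. Now
$$x + Z(R_k) \; \subset \; x + B\big( (2R_k+1)^d R_k \big) \; \subset \; B(L_k),$$
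because $k$ is large. Hence, by Observation~\ref{seed},
$$\xi'_t(x) = +1 \qquad \textup{for every } t \ge T_k.$$
On the other hand, $J \in \U(J_{k+1},R_{k+1})$ and $B(L_{k+1})$ is good for $(J_{k+1},R_{k+1})$. Applying Proposition~\ref{step}$(ii)$ once more, we obtain
$$\sigma_t(x) \ge \xi'_t(x) \qquad \textup{for every } t \le T_{k+1}.$$
Therefore $\sigma_t(x) = +1$ throughout $[T_k,T_{k+1}]$. This holds for all large $k$, and $T_k \to \infty$, so the process fixates at $+1$. The statement for $p < 1/2$ follows by reversing all spins, and so $p_c(J) = 1/2$. \qed

\section{Proof of Theorem~\ref{generic}}\label{T2}

Let $k \ge 2$, and let $\beta = \beta(d,1-1/k)$ be given by the Liggett--Schonmann--Stacey Theorem. For each finite-range ferromagnet $J_0$, use Proposition~\ref{step}$(i)$ to choose $R = R(J_0,k) \ge k$ such that
\begin{equation}\label{goodk}
\Pr_p\big( B(L) \textup{ is not good for } (J_0,R) \big) \; \le \; \min\big\{ \beta, 2^{-k} \big\}
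\end{equation}
for every $p \ge 1/2 + 1/k$. Define
$$\G_k \; := \; \F_w \cap \bigcup_{J_0} \U\big( J_0, R(J_0,k) \big) \qquad \textup{and} \qquad \G \; := \; \bigcap_{k \ge 2} \G_k.$$
Each $\G_k$ is open in $\F_w$, since $\|\cdot\|_1 \le \|\cdot\|_w$. It is also dense, since the finite-range ferromagnets are dense, and $J_0 + \eps K_{R(J_0,k)} \in \G_k$ for all small $\eps > 0$. By Baire's theorem, $\G$ is a dense $G_\delta$ set.

Let $J \in \G$ and $p > 1/2$. For each $k$, pick a finite-range ferromagnet $J^{(k)}$ with $J \in \U(J^{(k)},R_k)$, where $R_k = R(J^{(k)},k)$, and write $L_k = R_k^{d+2}$ and $T_k = R_k^{1/4}$. By~\eqref{goodk}, the Borel--Cantelli lemma and Proposition~\ref{step}$(ii)$, almost surely all $J$-trajectories coincide on $B(L_k) \times [0,T_k]$ for all large $k$. So the dynamics is well posed, and $\sigma$ is almost surely equal to the upper $J$-trajectory. The theorem now follows from the claim below.

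\medskip
\noindent \textbf{Claim}: If $p \ge 1/2 + 1/k$, then $\Pr_p\big( \sigma_t(0) = +1 \big) \ge 1 - 1/k$ for every $t \ge T_k$.

\begin{proof}[Proof of claim]
Write $L = L_k$ and $T = T_k$, and partition $\ZZ^d$ into the blocks
$$Q_v \; = \; (2L+1)v + B(L), \qquad v \in \ZZ^d.$$
Let $\tau$ be the configuration which is $+1$ on the blocks that are good for $(J^{(k)},R_k)$, and $-1$ on the others. By Proposition~\ref{step}$(ii)$, we have $\sigma_T \ge \tau$.

The event that $Q_v$ is good is determined inside $(2L+1)v + B(3L)$, and two such boxes are disjoint if their indices are at $\ell_\infty$-distance at least three. By~\eqref{goodk} and our choice of $\beta$, it follows that $\tau$ stochastically dominates the configuration $\tau'$ in which the blocks are $+1$ independently with probability $1 - 1/k$. Also, $\tau$ is independent of the clocks after time $T$.

Given a configuration $\eta$, let $f(\eta)$ be the probability that the upper $J$-trajectory started from $\eta$ has spin $+1$ at the origin at time $t - T$. This is an increasing function of $\eta$. Let $\xi^\Lambda$ now denote the finite-volume process for $J$. Since $\xi^\Lambda_T \ge \sigma_T \ge \tau$, after time $T$ the process $\xi^\Lambda$ lies above the upper $J$-trajectory which is started from $\tau$ at time $T$. Letting $\Lambda \uparrow \ZZ^d$, the same is true of $\sigma$. Hence
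$$\Pr_p\big( \sigma_t(0) = +1 \big) \; \ge \; \mathbb{E} f(\tau) \; \ge \; \mathbb{E} f(\tau') \; \ge \; 1 - \frac{1}{k},$$
where the last inequality is Lemma~\ref{bias}.
\end{proof}

Letting $k \to \infty$ completes the proof of Theorem~\ref{generic}. \qed

\section{Open problems}\label{Qsec}

\subsection{Regular couplings}

The main problem is still to prove that $p_c(\ZZ^d) = 1/2$ for $d \ge 2$. Our argument amplifies the bias all at once, using a single large gap between two scales of the interaction. Without such gaps one presumably has to gain a little at each of many scales. Infinite-range models may be an easier place to attempt this, since distant interfaces then interact directly.

\begin{conj}
Let $d \ge 1$, and let $J(y)$ be a positive, non-increasing function of $\|y\|_2$ for $y \ne 0$, with $\|J\|_1 < \infty$. Then $p_c(J) = 1/2$.
\end{conj}

\subsection{Generic fixation}

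Theorem~\ref{fix} gives almost sure fixation for a dense set of ferromagnets, whereas Theorem~\ref{generic} gives only convergence in probability. The reason is that Lemma~\ref{bias} controls one time at a time.

\begin{prob}
Does a generic ferromagnet in $\F_w$ fixate at $+1$ almost surely for every $p > 1/2$?
\end{prob}

\subsection{The critical density}

Nanda, Newman and Stein~\cite{NNS} proved that, for the nearest-neighbour model on $\ZZ^2$ with $p = 1/2$, every spin flips infinitely often. Our proof says nothing at $p = 1/2$, because the votes in Lemma~\ref{vote} are then close.

\begin{prob}
Let $p = 1/2$. Is the dynamics of a generic ferromagnet well posed, and does every spin flip infinitely often?
\end{prob}

\end{document}
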